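# Estimating the Number of Solutions to $d$ Knapsack Constraints in Time $\tilde O(n^{d/2+1})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting the vectors in $\{0,1\}^n$ that satisfy $d$ knapsack constraints is a classical problem in approximate counting. For $d=1$, near-linear time was recently achieved. For larger fixed $d$, the best bounds we know of for a $(1\pm\epsilon)$-approximation are $O(n^{2d+1}+n^{d+1}\epsilon^{-2})$ with randomness [Dyer, STOC 2003] and $(n/\epsilon)^{O(d^2)}$ without it [Gopalan, Klivans and Meka, 2010]. This leaves open how the exponent has to depend on $d$.

We give a randomized algorithm running in time $\tilde O(n^{d/2+1}\epsilon^{-2})$, and a deterministic one running in time $n^{O(d)}\epsilon^{-O(1)}$. We also show that, under the Exponential Time Hypothesis, even a factor-2 approximation needs exponent $d/\mathrm{polylog}(d)$. This determines the exponent up to a polylogarithmic factor in $d$, both with and without randomness. The randomized algorithm is an inverse-probability estimator and fits in five lines.

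## 1 Introduction

Counting knapsack solutions has been a test case for approximate counting since the 1993 work of Dyer et al. [12]. In the $d$-dimensional problem, we are given item weights $w_1,\dots,w_n\in\mathbb Z_{\ge0}^d$ and a capacity $T\in\mathbb Z_{\ge0}^d$. We want the size $Z$ of
$$\Omega=\Big\{x\in\{0,1\}^n:\ \sum_i x_iw_i\le T\Big\},$$
where vectors are compared coordinatewise. Computing $Z$ is #P-hard already for $d=1$. One therefore asks for a value in $[(1-\epsilon)Z,(1+\epsilon)Z]$.

For one constraint, the running time has been brought down to near-linear [9, 13]. For several constraints, we know of no improvement on Dyer's randomized bound of $O(n^{2d+1}+n^{d+1}\epsilon^{-2})$ [11], or on the deterministic bound of $(n/\epsilon)^{O(d^2)}$ of Gopalan, Klivans and Meka [14]. We formulate the resulting gap as follows.

> **Question** *(the exponent of multidimensional knapsack counting)*: Is near-linear time, or any exponent independent of $d$, possible for every fixed $d$? If not, can Dyer's exponent be lowered? And can a deterministic algorithm achieve an exponent linear in $d$?

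We answer all three parts. No exponent independent of $d$ is possible unless W[1] has randomized fixed-parameter algorithms. Under the Exponential Time Hypothesis (ETH), the exponent must grow like $d/\mathrm{polylog}(d)$ (Theorem 12). Dyer's exponent can be lowered by a factor approaching four, to time $\tilde O(n^{d/2+1}\epsilon^{-2})$ (Theorem 9). For two constraints, this replaces $n^5+n^3\epsilon^{-2}$ by $\tilde O(n^2\epsilon^{-2})$. Finally, deterministic time $n^{O(d)}\epsilon^{-O(1)}$ suffices (Theorem 10).

We do not show that the constant $1/2$ is optimal, and we do not improve the case $d=1$.

### 1.1 Our techniques.

Our starting point is the effective support size estimator of Narayanan and Tětek [22]. To count the elements of a distribution $P$ that have probability at least $p$, they average
$$\frac{\mathbb I[P(X)\ge p]}{P(X)},\qquad X\sim P.$$
This variable is at most $1/p$, so its variance is at most its mean divided by $p$. They complement this with a counting argument. A noticeable mass lies just below the cutoff, on elements of probability at most $p$. There must then be many such elements, and so $1/p$ cannot be much larger than an admissible answer.

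In our problem no distribution is given, so we choose one. We take a product distribution $P$ under which every solution has probability at least a known number $p$. Then $\mathbb I[X\in\Omega]/P(X)$ is unbiased for $Z$ and has relative variance at most $1/(pZ)$.

We next need the counting argument. In [22], the elements below the cutoff may be included in the answer. Ours violate the constraints, so we must charge them to true solutions, at all $d$ boundaries at once. To do so, we give the items random profits and consider the linear relaxation. Its optimum has at most $d$ fractional coordinates. Rounding them down gives a solution, and rounding them up gives a point below a cutoff. With logistic profits, we can bound the chance of obtaining any particular solution by $\tilde O(n^d)\,p$. It follows that $1/(pZ)=\tilde O(n^d)$.

At this point $\tilde O(n^d\epsilon^{-2})$ samples suffice. We reduce this to $\tilde O(n^{d/2}\epsilon^{-2})$ by limiting how large the estimator can become. We reveal a sample one coordinate at a time and track the conditional expectation of the estimator. Once this reaches about $n^{-d/2}/p$, we stop. A value that large can be estimated from $\tilde O(n^{d/2}\epsilon^{-2})$ random completions. The same completions serve all samples, and one range query sums over them. In the variance bound, the stopping level now takes the place of $1/p$.

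One difficulty remains: a single coordinate can make the conditional expectation jump far above the stopping level. We avoid this by crediting each possible stop one step early, multiplied by its probability.

The bound on $1/(pZ)$ also drives the deterministic algorithm, because it turns a relative approximation into an additive one.

### 1.2 Related work.

The earlier algorithms for fixed $d$ are the following.

1. Dyer et al. [12] gave a randomized algorithm with time $2^{\tilde O(\sqrt n)}\epsilon^{-2}$.
2. Morris and Sinclair [21] obtained polynomial time by analyzing the natural random walk on $\Omega$. They also showed that this particular walk can need $n^{\Omega(d)}$ steps.
3. Dyer [11] obtained $O(n^{2d+1}+n^{d+1}\epsilon^{-2})$ by rounding, dynamic programming and rejection sampling.
4. Gopalan, Klivans and Meka [14] obtained deterministic time $(n/\epsilon)^{O(d^2)}$ using branching programs.

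For $d=1$, Feng and Jin [13] achieved $\tilde O(n^{3/2}\epsilon^{-2})$. Jin, Park and Saha improved this to $\tilde O(n\epsilon^{-2})$. See Chen et al. [9] for an account and a further algorithm, and [18] for recent deterministic results.

Several of our ingredients have precedents. Maximum-entropy product distributions were used for counting integer points by Barvinok and Hartigan [3], and logistic profits by Barvinok and Samorodnitsky [4]. Removing one item per constraint is also the source of the factor $n^d$ in [11]. Stopping a forward walk at a frontier estimated from the other end is the idea behind the bidirectional estimators of [2, 20]. Joining two halves of a solution goes back to Horowitz and Sahni [16], and was combined with vector domination in [17]. Applying the Beck–Fiala theorem to dyadic boxes is due to Beck [5].

Our lower bounds encode an equation by two knapsack constraints, as do the hardness results for knapsack optimization in [8, 19]. The ETH bound rests on the gap theorem of Bafna, Karthik and Minzer [1].

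**Simplicity:** The randomized algorithm uses only convex minimization in $d$ variables, independent sampling and range trees. For $d=1$, it gives a short proof of the bound of [13].

## 2 Preliminaries

### 2.1 Tilted distributions and their properties.

We delete every item that does not fit on its own. We then replace any zero capacity by $1$. Neither step changes $Z$. We assume that $n\ge2$ items remain.

Put $a_{ij}=w_{ij}/T_j$, so that $a_i\in[0,1]^d$, and write $Ax=\sum_i x_ia_i$. Then $\Omega=\{x:Ax\le\mathbf 1\}$.

**Definition 1.** For $\lambda\in\mathbb R_{\ge0}^d$, let $P_\lambda$ be the product distribution on $\{0,1\}^n$ whose $i$th coordinate is $1$ with probability $p_i(\lambda)=1/(1+e^{\lambda\cdot a_i})$. Let
$$\Phi(\lambda)=\lambda\cdot\mathbf 1+\sum_{i=1}^n\ln(1+e^{-\lambda\cdot a_i}),\qquad \Phi^*=\min_{\lambda\ge0}\Phi(\lambda).$$

Multiplying out the probabilities gives
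$$P_\lambda(x)=e^{-\Phi(\lambda)}\,e^{\lambda\cdot(\mathbf 1-Ax)}.\tag{1}$$
Thus $e^{-\Phi(\lambda)}$ acts as a cutoff, in the following sense.

**Observation 2.** If $x\in\Omega$, then $P_\lambda(x)\ge e^{-\Phi(\lambda)}$. If $(Ax)_j\ge1$ for every $j$ with $\lambda_j>0$, then $P_\lambda(x)\le e^{-\Phi(\lambda)}$.

In particular, $Z\le e^{\Phi^*}$.

### 2.2 Computational setting.

We use a word RAM whose words hold an input integer or $O(\log(n/\epsilon))$ bits. Estimates are returned in floating point. In the upper bounds, $d$ is fixed, and $\tilde O$ hides a factor $(\log(n/\epsilon))^{O(d)}$. Leading constants may depend on $d$, but constants in exponents are absolute.

**Observation 3.** A vector $\lambda\in[0,n]^d$ with $\Phi(\lambda)\le\Phi^*+1$ can be found deterministically in time $\tilde O(n)$.

*Proof.* Since $\Phi(\lambda)\ge\lambda\cdot\mathbf 1$ and $\Phi(0)<n$, the minimum is attained in $[0,n]^d$. The function is convex, and its partial derivatives $1-\sum_i a_{ij}p_i(\lambda)$ lie in $[-n,1]$. The ellipsoid method [15] therefore needs $\mathrm{poly}(d,\log n)$ evaluations, each to $\mathrm{poly}(d,\log n)$ bits. One evaluation takes time $\tilde O(n)$. ∎

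**Fact 4** (range trees [7]). A set of $N$ weighted points in $d$ dimensions can be preprocessed in time $O(N\log^dN)$ so that, given $y$, the total weight of the points $s\le y$ is found in time $O(\log^dN)$. Weights are only ever added.

### 2.3 Tools from probability and discrepancy.

We write $\mathbb I$ for the indicator of an event. The first tool follows from Bernstein's inequality.

**Fact 5.** Let $S$ be the average of $N$ independent copies of a $[0,1]$-valued variable with mean at most $m$. For $0<\delta\le1$,
$$\mathbb P\big[|S-\mathbb ES|>\delta m\big]\le2e^{-\delta^2mN/3}.$$

**Fact 6** (Beck and Fiala [6]). Suppose each element of a finite set system carries a rational number and belongs to at most $r$ sets. In deterministic polynomial time, each number can be rounded to its floor or ceiling so that the sum over every set changes by at most $r$.

## 3 Randomized estimation

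Let $0<\epsilon\le1$. Fix $\lambda$ as in Observation 3, and write $P=P_\lambda$ and $p=e^{-\Phi(\lambda)}$. We scale the inverse-probability estimator by $p$ and define
$$f(x)=p\,\frac{\mathbb I[x\in\Omega]}{P(x)}=\mathbb I[Ax\le\mathbf 1]\,e^{\lambda\cdot(Ax-\mathbf 1)}\in[0,1].$$
Its mean under $P$ is $\mu=pZ$.

Let $M$ be the least power of $4$ that is at least $6\binom{n+d}{d}\lceil\log_2 2n\rceil^d$, so $M=\tilde O(n^d)$. Set
$$\tau=M^{-1/2},\qquad \eta=\epsilon/8,\qquad K=\lceil1200\sqrt M/\epsilon^2\rceil,\qquad N=\lceil K\ln(60nK)\rceil.$$

A *prefix* is a string $u\in\{0,1\}^t$ with $0\le t\le n$. Its *value* is
$$g(u)=\mathbb E_{X\sim P}[f(X)\mid X_{\le t}=u].$$
Given samples $V^1,\dots,V^N$ from $P$, we estimate the value by
$$\hat g(u)=\frac1N\sum_{r=1}^Nf(u,V^r_{>t}).\tag{2}$$

A prefix is *heavy* if it has length $n$ or satisfies $\hat g(u)\ge2\tau$. It is *alive* if none of its prefixes, including itself, is heavy. The *score* of $x\in\{0,1\}^n$ is $Y(x)=\sum_{t=0}^{n-1}Y_t(x)$, where
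$$Y_t(x)=\mathbb I[x_{\le t}\text{ is alive}]\sum_{\substack{b\in\{0,1\}\\ x_{\le t}b\text{ heavy}}}P(X_{t+1}=b)\,\hat g(x_{\le t}b).$$
Note that $Y_t(x)$ depends on $x$ only through $x_{\le t}$.

> **Algorithm 1:** Get a $(1\pm\epsilon)$-approximation of $Z$.
>
> 1. Find $\lambda$ by Observation 3, and set $p\leftarrow e^{-\Phi(\lambda)}$
> 2. $V^1,\dots,V^N\leftarrow$ independent samples from $P_\lambda$, defining $\hat g$ by (2)
> 3. **if** the empty prefix $\varnothing$ is heavy, **return** $\hat g(\varnothing)/p$
> 4. $X^1,\dots,X^K\leftarrow$ fresh independent samples from $P_\lambda$
> 5. **return** $S/p$, where $S=\frac1K\sum_{k=1}^KY(X^k)$

We begin with the counting argument, which shows that $\mu$ is not too small.

**Lemma 7.** It holds that $e^{\Phi^*}\le2\binom{n+d}{d}\ln^d(2n)\cdot Z$. Consequently, $\mu\ge1/M$.

*Remark.* The factor $n^d$ is necessary. Give each constraint its own $n/d$ items, all of normalized weight $\alpha$. For $1/2<\alpha\le1$, we have $Z=(n/d+1)^d$. At $\alpha=1/2$, we have $e^{\Phi^*}\ge\binom{n/d}{2}^d$, and $\Phi^*$ is continuous in $\alpha$.

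*Proof.* Let $G_1,\dots,G_n$ be independent logistic variables, so that $\mathbb P[G_i>s]=1/(1+e^s)$. For any $\xi\in\mathbb R^d_{\ge0}$, we have $\mathbb P[G_i>\xi\cdot a_i]=p_i(\xi)$. The density of $G_i$ at $\xi\cdot a_i$ is $p_i(\xi)(1-p_i(\xi))$.

Call a pair $(I,J)$ a *basis* if $I\subseteq[n]$, $J\subseteq[d]$, $|I|=|J|$, and the matrix $(a_{ij})_{i\in I,j\in J}$ is invertible. The empty pair counts as a basis. The number of bases is at most
$$\sum_r\binom nr\binom dr=\binom{n+d}d.$$
For a basis and a vector $s\in\mathbb R^I$, let $\xi_{I,J}(s)$ be the unique $\xi\in\mathbb R^d$ that vanishes outside $J$ and satisfies $\xi\cdot a_i=s_i$ for all $i\in I$.

Put $\ell=\ln(2n)>1$. Let $\mathcal E$ be the event that all $G_i\le\ell$, and that $G_i\ne\xi_{I,J}(G_I)\cdot a_i$ for every basis and every $i\notin I$. The second condition holds almost surely, since $G_i$ is continuous and independent of $G_I$. Hence $\mathbb P[\mathcal E]\ge1-n/(1+2n)\ge1/2$.

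We first associate a solution with each outcome in $\mathcal E$. Consider the dual objective of the linear relaxation with profits $G_i$,
$$L(\xi)=\xi\cdot\mathbf 1+\sum_i\max(G_i-\xi\cdot a_i,0),\qquad\xi\ge0.$$
The hyperplanes $\xi\cdot a_i=G_i$ cut the nonnegative orthant into finitely many pointed polyhedra. On each of them, $L$ is affine and nonnegative. So $L$ has a minimizer $\xi$ at a vertex of one of them. A vertex is determined by $d$ independent equations of the forms $\xi_j=0$ and $\xi\cdot a_i=G_i$. Therefore $\xi=\xi_{I,J}(G_I)$ for some basis $(I,J)$.

Define $y_i=\mathbb I[G_i>\xi\cdot a_i]$. Then $y$ vanishes on $I$. On $\mathcal E$, the vector $y+\mathbf 1_I$ indicates exactly the items with $G_i\ge\xi\cdot a_i$. Since all $a_{ij}\ge0$, minimality has two consequences.

1. The right derivative of $L$ in coordinate $j$ is $1-(Ay)_j$, and it is nonnegative. Hence $y\in\Omega$.
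2. If $\xi_j>0$, the left derivative in coordinate $j$ is $1-(A(y+\mathbf 1_I))_j$, and it is nonpositive. By Observation 2, $P_\xi(y+\mathbf 1_I)\le e^{-\Phi(\xi)}\le e^{-\Phi^*}$.

Next, we bound the probability of obtaining a given solution from a given basis. Fix a basis $(I,J)$ and a vector $y\in\Omega$ that vanishes on $I$. Write $\xi(s)=\xi_{I,J}(s)$, and let
$$R=\big\{s\in[0,\ell]^I:\ \xi(s)\ge0,\ \ P_{\xi(s)}(y+\mathbf 1_I)\le e^{-\Phi^*}\big\}.$$
Let $\mathcal E_{y,I,J}$ be the event that $G_I\in R$ and that $\mathbb I[G_i>\xi(G_I)\cdot a_i]=y_i$ for all $i\notin I$. The argument above shows that these events cover $\mathcal E$; here we use that $G_i=\xi\cdot a_i\ge0$ for $i\in I$.

We condition on $G_I=s$ and abbreviate $p_i=p_i(\xi(s))$. This gives
$$
\begin{aligned}
\mathbb P[\mathcal E_{y,I,J}]&=\int_R\ \prod_{i\in I}p_i(1-p_i)\prod_{i\notin I}p_i^{y_i}(1-p_i)^{1-y_i}\,ds\\
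&\le\int_RP_{\xi(s)}(y+\mathbf 1_I)\,ds\ \le\ \ell^de^{-\Phi^*}.
\end{aligned}
$$
For $I=\emptyset$, the space $\mathbb R^I$ is a single point of measure one. A union bound over solutions and bases now yields
$$\frac12\le Z\binom{n+d}d\ell^de^{-\Phi^*}.$$
This is the first claim. The second follows from $\mu\ge Ze^{-\Phi^*-1}$ and $2e<6$. ∎

We turn to the score. Say that $\hat g$ is *accurate* at $u$ if
$$|\hat g(u)-g(u)|\le\begin{cases}\eta\max(g(u),\tau)&\text{if }|u|<n,\\ \eta\,g(u)&\text{if }|u|=n.\end{cases}$$

**Lemma 8.** Let $\hat g$ be any fixed nonnegative function that is accurate at every prefix. Then $|\hat g(v)-g(v)|\le\eta g(v)$ for every heavy $v$. If $\varnothing$ is not heavy, then for $X\sim P$,
$$|\mathbb E[Y(X)]-\mu|\le\eta\mu\qquad\text{and}\qquad\mathbb E[Y(X)^2]\le6\tau\,\mathbb E[Y(X)].$$

*Proof.* If $|v|<n$ and $g(v)<\tau$, then $\hat g(v)<(1+\eta)\tau<2\tau$. So a heavy $v$ has length $n$ or value at least $\tau$. The first claim follows.

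Let $\mathcal F$ be the set of heavy prefixes that have no heavy proper prefix. Fix an alive prefix $u$ of length $t$, and let $\mathcal F_u$ consist of the members of $\mathcal F$ that extend $u$. Full-length strings are heavy, so every completion of $u$ extends exactly one member of $\mathcal F_u$. Writing $P(v\mid u)$ for the probability that $X$ starts with $v$ given that it starts with $u$, we get
$$g(u)=\sum_{v\in\mathcal F_u}P(v\mid u)\,g(v).$$

A member $v=v'b$ of $\mathcal F_u$ contributes to the score exactly when $X$ starts with $v'$. Its contribution is then $P(v\mid v')\hat g(v)$. Therefore
$$\mathbb E\Big[\sum_{s\ge t}Y_s\ \Big|\ X_{\le t}=u\Big]=\sum_{v\in\mathcal F_u}P(v\mid u)\,\hat g(v)\in\big[(1-\eta)g(u),\,(1+\eta)g(u)\big].\tag{3}$$
Taking $u=\varnothing$ proves the claim about the mean.

An alive prefix $u$ has $\hat g(u)<2\tau$, so accuracy gives $g(u)\le2\tau/(1-\eta)$. As $\eta\le1/8$, the expectation in (3) is at most $3\tau$. Moreover, $Y_t$ is nonnegative, is determined by $X_{\le t}$, and vanishes unless $X_{\le t}$ is alive. Thus
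$$\mathbb E[Y^2]\le2\sum_t\mathbb E\Big[Y_t\sum_{s\ge t}Y_s\Big]\le6\tau\sum_t\mathbb E[Y_t]=6\tau\,\mathbb E[Y].\qquad∎$$

The two lemmas combine to give the randomized bound.

**Theorem 9.** For every fixed $d\ge1$ and every $0<\epsilon\le1$, Algorithm 1 returns a value in $[(1-\epsilon)Z,(1+\epsilon)Z]$ with probability at least $2/3$. It can be implemented in time $\tilde O(n^{d/2+1}\epsilon^{-2})$.

*Proof.* We start with the running time. For a prefix $u$ of length $t$, put $\alpha=\sum_{i\le t}u_ia_i$ and $\beta_{t,r}=\sum_{i>t}V_i^ra_i$. Then
$$\hat g(u)=\frac{e^{\lambda\cdot(\alpha-\mathbf 1)}}N\sum_{r:\ \beta_{t,r}\le\mathbf 1-\alpha}e^{\lambda\cdot\beta_{t,r}}.$$
For each $t$, we store the points $\beta_{t,r}$ with weights $e^{\lambda\cdot\beta_{t,r}}$ in the structure of Fact 4. This takes total time $\tilde O(nN)$. Maintaining $\alpha$ along a sample, we compute one score with $O(n)$ range queries. The total time is $\tilde O(nN+nK)=\tilde O(n^{d/2+1}\epsilon^{-2})$.

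For correctness, we allow (2) to be evaluated with relative error $\eta/4$, and let $\hat g$ denote the computed value. Full-length prefixes are then always accurate. For a fixed shorter prefix $u$, apply Fact 5 with $m=\max(g(u),\tau)$ and $\delta=\eta/2$. Since $\eta/2+(\eta/4)(1+\eta/2)\le\eta$, we obtain
$$\mathbb P[\hat g\text{ is not accurate at }u]\le2e^{-\epsilon^2\tau N/768}\le\frac1{30nK}.\tag{4}$$

There are too many prefixes for a union bound over all of them. We therefore analyze a corrected function $\tilde g$. It equals $\hat g$ where $\hat g$ is accurate, and equals $g$ elsewhere. The *corrected algorithm* runs lines 3–5 with $\tilde g$ in place of $\hat g$, using the same samples $X^k$. We regard these samples as drawn even if line 3 returns.

Both algorithms inspect only the empty prefix and prefixes of the form $X^k_{\le t}b$. There are at most $3nK$ of these, and they are independent of $V^1,\dots,V^N$. Let $\mathcal E_1$ be the event that $\hat g$ is accurate at all of them. By (4), $\mathbb P[\mathcal E_1]\ge9/10$. On $\mathcal E_1$, the two algorithms return the same value.

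Now condition on $V^1,\dots,V^N$ only. The function $\tilde g$ is then fixed and accurate everywhere, so Lemma 8 applies. If the corrected algorithm returns in line 3, its output is within a factor $1\pm\eta$ of $\mu/p=Z$.

Otherwise, let $\tilde\mu$ be the mean of its score. By Lemmas 7 and 8, $\tilde\mu\ge(1-\eta)\mu\ge7/(8M)$. Chebyshev's inequality gives
$$\mathbb P\Big[|S-\tilde\mu|>\frac\epsilon4\tilde\mu\Big]\le\frac{16\cdot6\tau}{\epsilon^2K\tilde\mu}\le\frac{112\sqrt M}{\epsilon^2K}\le\frac1{10}.$$
Let $\mathcal E_2$ be the event that the corrected output is within a factor $(1\pm\eta)(1\pm\epsilon/4)$ of $Z$. In either case, $\mathbb P[\mathcal E_2]\ge9/10$.

Finally, we account for finite precision. All comparisons of points use the original integer weights and are exact. The remaining quantities come from polynomially many additions, multiplications and divisions of nonnegative numbers. The exponentials among these numbers have arguments bounded by $\mathrm{poly}(n)$. Floating-point numbers with $O(\log(n/\epsilon))$ bits therefore give the error $\eta/4$ allowed in (2), and add relative error at most $\eta$ in the later steps. Rounding the sampling probabilities to $O(\log(n/\epsilon))$ bits changes the joint law of all samples by at most $1/10$ in total variation.

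With probability at least $7/10$, the output is thus within a factor $(1\pm\epsilon/8)^2(1\pm\epsilon/4)$ of $Z$. This factor lies in $[1-\epsilon,1+\epsilon]$. ∎

## 4 Deterministic estimation

By Lemma 7, it is enough to compute $\mu$ with additive error $\epsilon/(2M)$. We do so by maintaining a sparse approximation to the law of $AX$.

**Theorem 10.** For every fixed $d$, a $(1\pm\epsilon)$-approximation of $Z$ can be computed deterministically in time $n^{O(d)}\epsilon^{-O(1)}$.

*Proof.* For a finitely supported signed measure $\rho$ on $\mathbb R^d$, let
$$\|\rho\|=\sup_y|\rho(\{s:s\le y\})|.$$
Convolution with a probability measure does not increase this norm.

Let $\rho_t$ be the law of $\sum_{i\le t}X_ia_i$ for $X\sim P$. Then $\mu=\int\psi\,d\rho_n$, where $\psi(s)=\prod_j\mathbb I[s_j\le1]e^{\lambda_j(s_j-1)}$. The $j$th factor of $\psi$ equals
$$\mathbb I[s_j\le1]-\int_{-\infty}^1\mathbb I[s_j\le y]\,\lambda_je^{\lambda_j(y-1)}\,dy.$$
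This is a combination of threshold functions with total absolute weight at most $2$. Multiplying the $d$ factors shows that, for every $\rho$,
$$\Big|\int\psi\,d\rho\Big|\le2^d\|\rho\|.\tag{5}$$

Let $b$ be the least positive integer for which $\theta=2^{-b}$ and $h=b+3$ satisfy
$$2n\theta h^{2d}\le\frac{\epsilon}{2^{d+1}M}.$$
Then $1/\theta=\tilde O(n^{d+1}/\epsilon)$. We construct nonnegative measures $\nu_t$ whose masses are multiples of $\theta$ and which satisfy
$$\|\nu_t-\rho_t\|\le2t\theta h^{2d}.\tag{6}$$

Take $\nu_0=\rho_0$, and suppose that $\nu_{t-1}$ has been built. By (6), its total mass is at most $2$, so it has at most $2/\theta$ atoms. Choose a multiple $q\in[0,1]$ of $\theta$ within $\theta$ of $p_t(\lambda)$. Let $\nu'$ be the convolution of $\nu_{t-1}$ with the distribution that puts mass $1-q$ at $0$ and mass $q$ at $a_t$. Then $\nu'$ has at most $2^{b+2}$ atoms, and
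$$\|\nu'-\rho_t\|\le\|\nu_{t-1}-\rho_{t-1}\|+\theta.$$

Rank the atoms of $\nu'$ separately in each coordinate, breaking ties arbitrarily. A *box* is the set of atoms whose $d$ ranks lie in $d$ given dyadic intervals of $\{1,\dots,2^{b+2}\}$. These intervals come in $h$ lengths, so each atom belongs to at most $h^d$ boxes. Also, the atoms in any set $\{s\le y\}$ form a disjoint union of at most $h^d$ boxes.

Apply Fact 6 to the boxes, with masses measured in units of $\theta$, and call the result $\nu_t$. The mass of each box changes by at most $\theta h^d$. Hence $\|\nu_t-\nu'\|\le\theta h^{2d}$, which proves (6).

By (5), (6) and Lemma 7,
$$\Big|\int\psi\,d\nu_n-\mu\Big|\le\frac{\epsilon}{2M}\le\frac{\epsilon\mu}2.$$
We output $p^{-1}\int\psi\,d\nu_n$, evaluated with relative error $\epsilon/4$. Positions are stored exactly as sums of the original integer weights. Each of the $n$ steps takes time polynomial in $h^d/\theta$, which gives the stated bound. ∎

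## 5 Lower bounds

We take ETH in its randomized form: for some $\delta>0$, no bounded-error algorithm solves 3-SAT on $r$ variables in time $O(2^{\delta r})$. We use three known results.

**Fact 11.**

1. ([10], in its standard colorful form.) The following problem, $k$-SUM, is W[1]-hard with parameter $k$. Given nonempty sets $B_1,\dots,B_k$ of integers written in binary, decide whether some $b_i\in B_i$ sum to zero.
2. ([1].) There are constants $C,\zeta>0$ such that the following holds under ETH. Consider 2-CSPs with $k$ variables, at most $Ck$ constraints and alphabet size $\sigma$. For no computable function $c$ does time $c(k)\,\sigma^{o(k/\log^\zeta k)}$ suffice to distinguish satisfiable instances from those in which every assignment violates at least half of the constraints.
3. (Expanders; see [23].) There is an integer $\Delta$ such that, for every $r$, some multigraph on $r$ vertices has maximum degree at most $\Delta$ and at least $|S|$ edges leaving every set $S$ with $|S|\le r/2$.

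The second result is proved by a reduction from 3-SAT, so it applies to randomized algorithms under randomized ETH.

**Theorem 12.** Consider randomized algorithms that return a value in $[Z/2,2Z]$ with probability at least $2/3$. Let $c$ be any computable function.

1. No such algorithm runs in time $c(d)$ times a fixed polynomial in the input length, unless every problem in W[1] has a randomized fixed-parameter algorithm.
2. Under ETH, no such algorithm runs in time $c(d)\,n^{o(d/\log^\zeta d)}$, even for weights polynomial in $n$.

*Proof.* Both reductions use an integer $z$ and two gadgets. Any weight not specified below is zero.

A *class* is a set of labels, each represented by $z$ identical items. It has one constraint of capacity $1$, in which all its items have weight $1$. A solution therefore gives each class either one label or none.

A *test* involves $r$ classes and assigns to each of their labels an integer value in $[-R,R]$. It has two constraints of capacity $r^2R$. A label of value $v$ has weight $rR+v$ in the first and $rR-v$ in the second. If some class is unlabelled, both constraints hold, since $(r-1)(r+1)R\le r^2R$. If all $r$ classes are labelled, both hold exactly when the values sum to zero. With $r=2$ and opposite signs, this tests equality.

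For any instance built from these gadgets,
$$Z=\sum_{\text{partial labellings passing all tests}}z^{\,\text{number of labelled classes}}.\tag{7}$$

*Part 1.* Take a $k$-SUM instance with all $|B_i|\le\sigma$. Create a $k\times k$ array of classes, where the classes in row $i$ have label set $B_i$. Add an equality test for every pair of classes in the same row. Add a zero-sum test for each column. This uses $d=O(k^3)$ constraints. Set $z=5\cdot2^k\sigma$, so that $n\le5k^22^k\sigma^2$.

If the instance has a solution, we copy it into every column and get $Z\ge z^{k^2}$.

If it has none, every column contains an unlabelled class. A labelling that passes the tests is determined by its set of labelled classes and one value per row. By (7),
$$Z\le2^{k^2}\sigma^kz^{k^2-k}\le z^{k^2}/5.$$
A factor-2 approximation separates the two cases, and Fact 11(1) applies.

*Part 2.* Take a 2-CSP as in Fact 11(2), with $1\le m\le Ck$ constraints and $\sigma\ge2$. Create one class per CSP constraint. Its labels are the at most $\sigma^2$ pairs of values that satisfy it.

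For each variable $v$, place the expander of Fact 11(3) on the classes whose constraints contain $v$. These graphs can be found by exhaustive search in time depending only on $k$. On each edge, test that the two labels give $v$ the same value. There are at most $(1+2\Delta)m$ knapsack constraints, and we add trivial ones so that $d=\Theta(k)$. Set
$$\kappa=2(1+2\Delta),\qquad z=\big(5(\sigma^2+1)\big)^\kappa.$$
Then $n\le k\sigma^{O(1)}$, and all weights are $O(\sigma)$.

If the CSP is satisfiable, then $Z\ge z^m$.

Suppose instead that every assignment violates at least $m/2$ constraints. Consider a labelling that passes all tests and leaves $U$ classes unlabelled. Let $U_v$ be the number of those that involve $v$, so $\sum_vU_v\le2U$.

Split the labelled classes involving $v$ into parts according to the value they give $v$. Assign to $v$ the value of a largest part, or any value if there is no part. Every other part $S$ contains at most half of the vertices of the expander, so at least $|S|$ edges leave it. All these edges end in unlabelled classes, because the tests pass. The other parts therefore have total size at most $\Delta U_v$.

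The resulting assignment satisfies every constraint whose class is labelled and lies in the chosen part for both of its variables. It thus violates at most $U+2\Delta U$ constraints, and so $U\ge m/\kappa$. By (7),
$$Z\le(\sigma^2+1)^m\,z^{m-m/\kappa}=z^m/5^m.$$

A factor-2 approximation again separates the two cases. An algorithm with time $c(d)\,n^{o(d/\log^\zeta d)}$ would do so in time $c'(k)\,\sigma^{o(k/\log^\zeta k)}$ for a computable $c'$. This contradicts Fact 11(2). ∎

## References

[1] M. Bafna, Karthik C. S., D. Minzer. Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity. STOC 2025.

[2] S. Banerjee, P. Lofgren. Fast bidirectional probability estimation in Markov models. NIPS 2015.

[3] A. Barvinok, J. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. *Adv. Appl. Math.*, 2010.

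[4] A. Barvinok, A. Samorodnitsky. Random weighting, asymptotic counting, and inverse isoperimetry. *Israel J. Math.*, 2007.

[5] J. Beck. Balanced two-colorings of finite sets in the square I. *Combinatorica*, 1981.

[6] J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.*, 1981.

[7] J. L. Bentley. Multidimensional divide-and-conquer. *Commun. ACM*, 1980.

[8] I. Doron-Arad, A. Kulik, P. Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv, 2024.

[9] L. Chen, B. Ma, Y. Mao, G. Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067, 2026.

[10] R. Downey, M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.*, 1995.

[11] M. Dyer. Approximate counting by dynamic programming. STOC 2003.

[12] M. Dyer, A. Frieze, R. Kannan, A. Kapoor, L. Perkovic, U. Vazirani. A mildly exponential time algorithm for approximating the number of solutions to a multidimensional knapsack problem. *Combin. Probab. Comput.*, 1993.

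[13] W. Feng, C. Jin. Approximately counting knapsack solutions in subquadratic time. SODA 2025. arXiv:2410.22267.

[14] P. Gopalan, A. Klivans, R. Meka. Polynomial-time approximation schemes for knapsack and related counting problems using branching programs. arXiv:1008.3187, 2010.

[15] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[16] E. Horowitz, S. Sahni. Computing partitions with applications to the knapsack problem. *J. ACM*, 1974.

[17] R. Impagliazzo, S. Lovett, R. Paturi, S. Schneider. 0-1 integer linear programming with a linear number of constraints. arXiv, 2014.

[18] C. Jin, J. Park, B. Saha. Faster deterministic approximation for counting knapsack. arXiv:2610.14595, 2026.

[19] A. Kulik, H. Shachnai. There is no EPTAS for two-dimensional knapsack. *Inform. Process. Lett.*, 2010.

[20] P. Lofgren, S. Banerjee, A. Goel, C. Seshadhri. FAST-PPR: Scaling personalized PageRank estimation for large graphs. KDD 2014.

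[21] B. Morris, A. Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. *SIAM J. Comput.*, 2004.

[22] S. Narayanan, J. Tětek. Estimating the effective support size in constant query complexity. SOSA 2023.

[23] S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.*, 2006.
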